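\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact spreading speeds in heterogeneous media]{Exact spreading speeds of KPP-type lattice systems in general heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the KPP-type lattice system
\[
\dot u_i=d'_i(u_{i+1}-u_i)+d_i(u_{i-1}-u_i)+f(i,u_i)
\]
without any recurrence assumption on the coefficients. Liang and Zhou bounded its lower and upper spreading speeds by means of generalized principal eigenvalues. We determine both speeds exactly. From the Dirichlet determinants of the linearized system we construct a time $T(n)$ by a min--max formula. Under their hypotheses we prove that the site $n$ is invaded at time $T(n)+O(\sqrt n)$, and that the order $\sqrt n$ cannot be lowered. The two speeds are the lower and upper limits of $n/T(n)$, also under a weaker instability hypothesis. In particular, we find when the speeds in the two directions agree in almost periodic and ergodic media, and we show that the eigenvalue bounds are not always sharp. Finally, we prove the formula for one-dimensional reaction-diffusion equations, where the exact characterization of the two speeds was posed as an open problem by Berestycki and Nadin.
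\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the propagation of the solutions of
\begin{equation}\label{lat}
\left\{\begin{aligned}
&\dot u_i=d'_i(u_{i+1}-u_i)+d_i(u_{i-1}-u_i)+f(i,u_i),\quad t>0,\ i\in\Z,\\
&0\le u_i(0)\le1,\quad u(0)\ \text{has nonempty finite support}.
\end{aligned}\right.
\end{equation}
Here the diffusion rates lie between two positive constants and $f$ is of KPP type, for instance $f(i,s)=c_is(1-s)$. Precise hypotheses are given in Section~2. The continuous counterpart of \eqref{lat} is
\begin{equation}\label{con}
\partial_tu=a(x)\partial_{xx}u+q(x)\partial_xu+f(x,u),\quad t>0,\ x\in\R,
\end{equation}
with a nonzero, compactly supported initial datum taking values in $[0,1]$.

The homogeneous equation goes back to Fisher \cite{Fi} and to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. Aronson and Weinberger \cite{AW} showed that the state $1$ invades the state $0$ at a definite speed. G\"artner and Freidlin \cite{GF} obtained such a speed in periodic and random media. For periodic lattices and more general periodic systems, see \cite{GH,LZh,W}.

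In a general medium one has to distinguish a lower and an upper spreading speed. Writing $u(t,i)=u_i(t)$, they are
\begin{align*}
\omega_*&=\sup\Big\{\omega\ge0:\lim_{t\to\infty}\sup_{0\le i\le\omega t}|u(t,i)-1|=0\Big\},\\
\omega^*&=\inf\Big\{\omega\ge0:\lim_{t\to\infty}\sup_{i\ge\omega t}u(t,i)=0\Big\}.
\end{align*}
For \eqref{con}, Berestycki and Nadin \cite{BN} used generalized principal eigenvalues to construct two numbers $\underline\omega$, $\overline\omega$ with
\begin{equation}\label{old}
\underline\omega\le\omega_*\le\omega^*\le\overline\omega;
\end{equation}
see \cite{BN2} for higher dimensions. The main theorem of Liang and Zhou \cite{LZ} is \eqref{old} for \eqref{lat}. They also proved $\underline\omega=\overline\omega$ for almost periodic coefficients, and for stationary ergodic ones with $d'_i=d_{i+1}$. Much more is now known in almost periodic and random media \cite{CD,LWZZ,LXZZ,LZ2,No}.

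Outside these classes it may happen that $\omega_*<\omega^*$. Garnier, Giletti and Nadin \cite{GGN} gave the first spatially heterogeneous examples (see also \cite{HN}), and asked for necessary and sufficient conditions for equality. In \cite{BN} the exact characterization of $\omega_*$ and $\omega^*$ is stated as an open problem, and so is the question whether the outer inequalities in \eqref{old} are always equalities. As far as we know, \eqref{old} has remained the best result valid for general media.

In this paper we give an exact characterization. We define a time $T(n)$ in terms of the linearized system alone. Under the hypotheses of \cite{LZ}, we prove that $u(t,n)$ passes from near $0$ to near $1$ at time $T(n)+O(\sqrt n)$, and that this error is optimal. It follows that
\[
\omega_*=\liminf_{n\to\infty}\frac n{T(n)},\qquad \omega^*=\limsup_{n\to\infty}\frac n{T(n)}.
\]
These two identities hold under a weaker instability condition than that of \cite{LZ}. We then treat almost periodic and ergodic media with no relation between $d$ and $d'$, and we compute both speeds in a lattice medium where $\underline\omega<\omega_*<\omega^*$. Finally, we extend the characterization to \eqref{con}.

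Several of our tools come from earlier work. Stopping the Feynman--Kac formula to account for saturation is due to Freidlin \cite{Fr,Fr2}; see \cite{ES} for the Hamilton--Jacobi version. That theory applies when the rescaled medium has a limit, which we do not assume. Laplace transforms of passage times are the main tool of \cite{GF,No,CD}. Their infinite divisibility and spectral form are classical, see \cite{Ke}. An optimization over monotone exponents, together with small deviation estimates as in \cite{Mo}, appears in the study of time-inhomogeneous branching random walks \cite{FZ,Ma}. What is new here is the treatment of an arbitrary medium. We reduce the paths of the underlying random walk to $e^{O(\sqrt n)}$ classes, and prove a lower bound for each class that is uniform up to the edge of the spectrum.

\section{Preliminaries: definitions, notation and results}

Put $c_i=f'_s(i,0)$ and $\bar c=\sup_ic_i$. As in \cite{LZ}, we assume throughout that $0<\underline D\le d_i,d'_i\le D$, that $f(i,0)=f(i,1)=0$, that $\sup_i\|f(i,\cdot)\|_{C^{1+\alpha}([0,1])}<\infty$ for some $\alpha\in(0,1)$, and that
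\[
0<\inf_jf(j,s)\le f(i,s)\le c_is\qquad\text{for } s\in(0,1).
\]
The linearized operator is
\[
(\cL\phi)_i=d'_i(\phi_{i+1}-\phi_i)+d_i(\phi_{i-1}-\phi_i)+c_i\phi_i .
\]
For an interval $I\subset\Z$, let $\cL_I$ be its restriction to $I$ with zero values outside $I$. If $I$ is finite, $\cL_I$ is similar to a symmetric tridiagonal matrix with off-diagonal entries $\sqrt{d'_id_{i+1}}$. We denote its largest eigenvalue by $\Lambda(I)\le\bar c$, and set
\[
P_I(\gamma)=\det(\gamma-\cL_I),\qquad P_\emptyset=1,\qquad\Lambda(\emptyset)=-\infty .
\]

Some instability of the state $0$ is needed, since a strong drift can force $u(t,i)\to0$ at every fixed site. The condition used in \cite{LZ} is
\begin{equation}\label{LZcond}
\liminf_{|i|\to\infty}\Big(c_i-\big(\sqrt{d'_i}-\sqrt{d_i}\big)^2\Big)>0 .
\end{equation}
Given $\lambda_0>0$, let $L_N$ be the least $L$ such that $\Lambda(I)\ge2\lambda_0$ for every interval $I$ of $L$ sites that meets $[-N,N]$. We only assume:
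\begin{equation}\tag{H}
\text{there is }\lambda_0>0\text{ such that }L_N=o(N)\text{ as }N\to\infty .
\end{equation}
Such a $\lambda_0$ is fixed from now on.

\begin{prop}\label{p1}
If \eqref{LZcond} holds, then {\rm(H)} holds for some $\lambda_0$ with $L_N$ bounded.
\end{prop}

\begin{defn}\label{def}
A \emph{route} from $n\ge1$ is a sequence $\pi=(y_0,\dots,y_M)$ of integers with $y_0=n$, $y_M=0$, and $y_k\ge1$, $|y_{k+1}-y_k|=1$ for $k<M$. For $0\le k<M$ let $J_k=\{y_i,\dots,y_k\}$, where $i$ is the least index such that $y_i,\dots,y_{k+1}$ is monotone. Let $q_k=d'_{y_k}$ if $y_{k+1}>y_k$, and $q_k=d_{y_k}$ otherwise. Set
\[
\mu_k(\gamma)=\log\frac{P_{J_k}(\gamma)}{q_k\,P_{J_k\setminus\{y_k\}}(\gamma)},\qquad\gamma>\Lambda(J_k).
\]
A sequence $(\gamma_k)$ is \emph{admissible} if $\lambda_0\le\gamma_0\le\dots\le\gamma_{M-1}$ and $\gamma_k>\Lambda(J_k)$ for all $k$. We define
\[
\Theta(\pi)=\sup_{(\gamma_k)\ \text{admissible}}\ \sum_{k=0}^{M-1}\frac{\mu_k(\gamma_k)}{\gamma_k},
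\qquad T(n)=\min_{\pi\ \text{from}\ n}\Theta(\pi).
\]
\end{defn}

A route traces the invasion backwards in time. The linearized system on $J_k$ transmits a signal $e^{\gamma t}$ from $y_{k+1}$ to $y_k$ with delay $\mu_k(\gamma)/\gamma$. The bound $u\le1$ allows the exponent to decrease as the signal travels, which explains the monotonicity constraint. Routes may turn because a site can be invaded from the right.

\begin{prop}\label{p2}
There are constants $\bar\gamma$ and $C$ such that $M/\bar\gamma\le\Theta(\pi)\le CM$ for every route of $M$ steps. Hence the minimum $T(n)$ is attained, $n/\bar\gamma\le T(n)\le Cn$, and a minimizing route has at most $Kn$ steps, for some fixed integer $K\ge4$.
\end{prop}

We can now state the main results.

\begin{thm}\label{main}
Assume {\rm(H)}, and let $u$ solve \eqref{lat} with $u(0,i)=0$ for $i>0$. For every $\eps\in(0,1)$ there is $C$ such that, for all $n\ge1$,\\
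1) $u(t,n)\le\eps$ for $0\le t\le T(n)-C\sqrt n$;\\
2) $u(t,n)\ge1-\eps$ for $t\ge T(n)+C(\sqrt n+L_{Kn})$.
\end{thm}

By Proposition \ref{p1}, both errors are $O(\sqrt n)$ under \eqref{LZcond}.

\begin{thm}\label{speeds}
Assume {\rm(H)}. For every solution of \eqref{lat},
\[
\omega_*=\liminf_{n\to\infty}\frac n{T(n)},\qquad\omega^*=\limsup_{n\to\infty}\frac n{T(n)} .
\]
In particular, $\omega_*=\omega^*$ if and only if $T(n)/n$ converges.
\end{thm}

\begin{thm}\label{sharp}
There are a medium satisfying \eqref{LZcond}, a constant $\delta>0$ and a sequence $n_m\to\infty$ such that the solutions in Theorem \ref{main} satisfy
\[
u\big(T(n_m)+\delta\sqrt{n_m},\,n_m\big)\to0 .
\]
\end{thm}

Thus $\sqrt n$ cannot be replaced by $o(\sqrt n)$ in part 2) of Theorem \ref{main}. We make no such claim about part 1). The speeds in the negative direction are obtained by reflection. Below, $C$ denotes a constant independent of $n$ and of the route, which may change from line to line.

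\section{Proofs of the propositions in Section 2}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $I$ have $L$ sites. Test the symmetric form of $\cL_I$ on $x_i=(d_id'_i)^{-1/4}$. With $t_i=(d'_i/d_i)^{1/4}$, the off-diagonal terms contribute
\[
2\sum_{i,i+1\in I}\frac{t_i}{t_{i+1}}\ge2\sum_{i,i+1\in I}(1+\log t_i-\log t_{i+1})\ge2L-C=\sum_{i\in I}2\sqrt{d_id'_i}\,x_i^2-C .
\]
Therefore $\Lambda(I)\sum_Ix_i^2\ge\sum_I\big(c_i-(\sqrt{d'_i}-\sqrt{d_i})^2\big)x_i^2-C$. By \eqref{LZcond}, $\Lambda(I)\ge\delta-C/L$ with $\delta>0$ and $C$ independent of $I$.
\end{proof}

Let $X$ be the random walk that jumps from $i$ to $i+1$ at rate $d'_i$ and to $i-1$ at rate $d_i$. Write $\PP_i$, $\E_i$ when $X_0=i$. The function $g(i,s)=f(i,s)/s$ satisfies
\begin{equation}\label{g}
\max\{0,c_i-Cs^\alpha\}\le g(i,s)\le c_i .
\end{equation}
For every stopping time $\sigma\le t$, the Feynman--Kac formula gives
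\begin{equation}\label{FK}
u(t,i)=\E_i\Big[\exp\Big(\int_0^\sigma g\big(X_r,u(t-r,X_r)\big)\,dr\Big)\,u(t-\sigma,X_\sigma)\Big].
\end{equation}
We abbreviate $Z_s=\exp\int_0^sc_{X_r}\,dr$. Given a route, let $\tau$ be the exit time of $J_k$ and define the measure $G_k(dr)=\E_{y_k}[Z_\tau;\tau\in dr,\ X_\tau=y_{k+1}]$. By Cramer's rule,
\begin{equation}\label{Lap}
\int e^{-\gamma r}G_k(dr)=q_k(\gamma-\cL_{J_k})^{-1}(y_k,y_k)=e^{-\mu_k(\gamma)},\qquad\gamma>\Lambda(J_k).
\end{equation}
Put $\tau_0=0$, and let $\tau_{k+1}$ be the first exit time from $J_k$ after $\tau_k$. Let $F_k$ be the event that $X_{\tau_i}=y_i$ for all $i\le k$. On $F_k$ we say that $X$ \emph{follows} the route for $k$ steps. By the strong Markov property, under the measure $Z_{\tau_k}1_{F_k}\PP_n$ the increments $(\tau_{i+1}-\tau_i)_{i<k}$ are distributed as $G_0\otimes\dots\otimes G_{k-1}$.

\begin{remark}\label{comp}
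(a) By \eqref{Lap}, $\mu_k$ does not decrease if $c$ is lowered, or if $J_k$ is replaced by a subinterval containing $y_k$.

(b) If $\phi>0$ on $\Z$ and $\cL\phi\le\gamma\phi$ on $J_k$, then $\gamma>\Lambda(J_k)$ by the Perron--Frobenius theorem, and $\mu_k(\gamma)\ge\log(\phi(y_{k+1})/\phi(y_k))$ by the maximum principle.
\end{remark}

\begin{lemma}\label{mu}
{\rm(i)} There is a function $\zeta_k\ge0$, vanishing above $\Lambda(J_k)$, such that
\[
\mu_k'(\gamma)=\int_\R\frac{\zeta_k(\lambda)}{(\gamma-\lambda)^2}\,d\lambda .
\]
Moreover, $\zeta_k(\lambda)\ge1$ if $\max\{0,\Lambda(J_{k-1})\}\le\lambda<\Lambda(J_k)$, where $J_{-1}=\emptyset$. In particular, $\mu_k$ is increasing and concave.

{\rm(ii)} There are constants $\bar\gamma\ge\bar c+2$, $m_*>0$ and $C$ such that $1\le\mu_k(\bar\gamma)\le C$, the ratio $\mu_k(\gamma)/\gamma$ decreases on $[\bar\gamma,\infty)$, and $\mu'_k\ge m_*$ on $(\Lambda(J_k),\bar\gamma]$.
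\end{lemma}

\begin{proof}
(i) Let $N_I(\lambda)$ be the number of eigenvalues of $\cL_I$ larger than $\lambda$. Then $P_I'/P_I=\int N_I(\lambda)(\gamma-\lambda)^{-2}d\lambda$. Take $\zeta_k=N_{J_k}-N_{J_k\setminus\{y_k\}}$, which is nonnegative by interlacing. The lower bound holds because $J_k\setminus\{y_k\}$ is either empty or equal to $J_{k-1}$.

(ii) Considering the first jump in \eqref{Lap}, we get
\[
\frac{\underline D}{\gamma+2D}\le e^{-\mu_k(\gamma)}\le\frac{2D}{2D+\gamma-\bar c}\qquad\text{for }\gamma>\bar c .
\]
Hence, uniformly in $k$ and in the route,
\begin{equation}\label{inf}
\mu_k(\gamma)\to\infty\quad\text{and}\quad\mu_k(\gamma)/\gamma\to0\qquad\text{as }\gamma\to\infty .
\end{equation}
Choose $\gamma'\ge\bar c+2$ with $\mu_k(\gamma')\ge1$, and then $\bar\gamma>\gamma'$ with $\mu_k(\bar\gamma)/\bar\gamma<1/\gamma'$. The function $\gamma\mu_k'-\mu_k$ decreases for $\gamma>0$ and is negative somewhere in $(\gamma',\bar\gamma)$. So it is negative on $[\bar\gamma,\infty)$. Finally, choose $\gamma''$ with $\mu_k(\gamma'')\ge\mu_k(\bar\gamma)+1$. Concavity gives $\mu_k'(\bar\gamma)\ge1/(\gamma''-\bar\gamma)$. All three choices are uniform.
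\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
The choice $\gamma_k\equiv\bar\gamma$ gives the lower bound. By Lemma \ref{mu}, we may restrict the supremum to $\gamma_k\le\bar\gamma$, and then each term is at most $C/\lambda_0$. Every route has at least $n$ steps, and the monotone route has exactly $n$. The remaining assertions follow.
\end{proof}

\section{Proof of the spreading property}

\subsection{Harnack inequality and local growth}

\begin{lemma}\label{Har}
For every $a>0$ there is $C_a$ such that $u(t+s,j)\ge e^{-C_as}u(t,i)$ whenever $t,s\ge1$ and $|i-j|\le as$.
\end{lemma}

\begin{proof}
By \eqref{FK}, $u(t+s,j)\ge\PP_j(X_s=i)u(t,i)$. With $k=|i-j|$, this probability is at least $e^{-2Ds}(\underline Ds)^k/k!\ge e^{-2Ds}\min\{1,\underline D/a\}^{as}$.
\end{proof}

The same argument shows that $u(t,i)>0$ for all $t>0$ and all $i$.

\begin{lemma}\label{grow}
Let $L=L_N$ and $t\ge1$.

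{\rm(i)} If $|j|\le N$, $L\le R\le s$ and $|i-j|\le aR$, then
\[
u(t+s,j)\ge e^{-CL}\min\big\{1,\ u(t,i)e^{\lambda_0s-C_aR}\big\},
\]
where $C\ge1$ does not depend on $a$.

{\rm(ii)} Given $\eps\in(0,1)$, there is $C_\eps$ such that, for $N$ large and $|n|\le N/2$,
\[
u(t+s,n)\ge1-\eps\qquad\text{whenever }s\ge\lambda_0^{-1}\log\frac1{u(t,n)}+C_\eps L .
\]
\end{lemma}

\begin{proof}
(i) For $s\le2R$ this follows from Lemma \ref{Har}, so let $s>2R$. Take an interval $I\ni j$ of $L$ sites. Let $\varphi$ be the positive principal eigenfunction of $\cL_I$, with $\max\varphi=\varphi(x^*)=1$. By Lemma \ref{Har}, $u(t+R,\cdot)\ge\delta\varphi$ on $I$, where $\delta=e^{-C_aR}u(t,i)$. Fix $\eta\in(0,1)$ such that $g(x,v)\ge c_x-\lambda_0$ for all $x$ and all $v\le\eta$. Since $\Lambda(I)\ge2\lambda_0$, the function $\min\{\eta,\delta e^{\lambda_0r}\}\varphi$ is a subsolution on $I$ for $r\ge0$. Therefore
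\[
u(t+s-L,x^*)\ge\min\{\eta,\delta e^{\lambda_0(s-R-L)}\}.
\]
We conclude by applying Lemma \ref{Har} over the remaining time $L$.

(ii) The function $\inf_xf(x,\cdot)$ is continuous and positive on $(0,1)$, and $\inf_xc_x>0$. By \eqref{g}, there is thus $\theta>0$ such that $g(x,v)\ge\theta$ for all $x$ and all $v\le1-\eps/2$. Put $s'=CL/\theta$, with $C$ as in (i). By Markov's inequality there is $R=C'L\ge L$ such that $X$ stays within distance $R$ of $n$ up to time $s'$, with probability at least $1-\eps/2$. For large $N$ we have $R\le N/2$. If $C_\eps$ is large enough, (i) gives $u(t+s-s',j)\ge e^{-CL}$ for $|j-n|\le R$.

Apply \eqref{FK} at $(t+s,n)$. Stop at the first time $r$ at which $u(t+s-r,X_r)\ge1-\eps/2$, or at time $s'$ if that comes earlier. The integrand is at least $1-\eps/2$ in the first case. In the second case it is at least $e^{\theta s'-CL}=1$, provided $X$ has stayed within distance $R$. Hence $u(t+s,n)\ge(1-\eps/2)^2\ge1-\eps$.
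\end{proof}

\subsection{The first part of Theorem \ref{main}}

A \emph{run} of a route is a maximal monotone portion of it. We call a route a \emph{spiral} if the lengths of its successive runs increase strictly.

\begin{lemma}\label{spiral}
If $X$ starts from $n$ and first hits $0$ at a finite time $H$, then it follows some spiral to its end, and $\tau_M=H$. There are at most $e^{2\sqrt M}$ spirals from $n$ with $M$ steps.
\end{lemma}

\begin{proof}
Put $z_1=0$ and $H_1=H$. As long as $z_i\ne n$, let $z_{i+1}$ be the maximum of $X$ on $[0,H_i]$ if $i$ is odd, and the minimum if $i$ is even. Let $H_{i+1}$ be the first hitting time of $z_{i+1}$. Then $H_{i+1}<H_i$, and $z_{i+2}$, when defined, lies strictly between $z_i$ and $z_{i+1}$. So the construction ends with some $z_p=n$, and the route with turning points $z_{p-1},\dots,z_2$ is a spiral. During $[H_{i+1},H_i]$ the walk goes from $z_{i+1}$ to $z_i$ without passing behind $z_{i+1}$. Hence it follows the corresponding run.

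The last run goes to the left, so a spiral is determined by the set of its run lengths. This is a partition of $M$ into distinct parts. For every $s>0$, the number of such partitions is at most $e^{sM}\prod_{k\ge1}(1+e^{-sk})\le e^{sM+1/s}$. Take $s=M^{-1/2}$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Let $0\le t<T(n)-1$. For each spiral $\pi$, choose an admissible sequence such that the numbers
\[
\theta_k=\sum_{i=k}^{M-1}\frac{\mu_i(\gamma_i)}{\gamma_i},\qquad\theta_M=0,
\]
satisfy $\theta_0\ge\Theta(\pi)-1$. Let $\sigma_\pi$ be the first of the times $\tau_k$ for which $F_k$ holds and $\tau_k\le t-\theta_k$. Put $\sigma_\pi=\infty$ if there is none.

\emph{Claim.} $\E_n[Z_{\sigma_\pi};\sigma_\pi<\infty]\le e^{-\lambda_0(\Theta(\pi)-1-t)}$.

\emph{Proof of Claim.} The left side equals $\Psi_0(t)$, where $\Psi_M=1_{[0,\infty)}$ and
\[
\Psi_k(s)=1\quad\text{for }s\ge\theta_k,\qquad\Psi_k(s)=\int\Psi_{k+1}(s-r)\,G_k(dr)\quad\text{for }s<\theta_k .
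\]
We show by downward induction that $\Psi_k(s)\le\min\{1,e^{\gamma_k(s-\theta_k)}\}$, where $\gamma_M=\gamma_{M-1}$. This is clear for $k=M$. Since $\gamma_k\le\gamma_{k+1}$, the bound for $k+1$ implies $\Psi_{k+1}(s)\le e^{\gamma_k(s-\theta_{k+1})}$ for all $s$. By \eqref{Lap}, for $s<\theta_k$,
\[
\Psi_k(s)\le e^{\gamma_k(s-\theta_{k+1})-\mu_k(\gamma_k)}=e^{\gamma_k(s-\theta_k)} .
\]
The claim follows, because $t<\theta_0$ and $\gamma_0\ge\lambda_0$.

Now use \eqref{FK} with $\sigma=\min\{t,\inf_\pi\sigma_\pi\}$. If $\inf_\pi\sigma_\pi>t$, then by Lemma \ref{spiral} the walk has not hit $0$ by time $t$, so $u(0,X_t)=0$. Otherwise $\sigma=\sigma_\pi$ for some $\pi$, and the integrand is at most $Z_{\sigma_\pi}$. Since $\Theta(\pi)\ge\max\{T(n),M/\bar\gamma\}$, we obtain
\[
u(t,n)\le\sum_{M\ge n}e^{2\sqrt M}e^{-\lambda_0(\max\{T(n),M/\bar\gamma\}-1-t)}\le e^{C\sqrt n-\lambda_0(T(n)-t)} .
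\]
For the last step, split the sum at $M=2\bar\gamma T(n)\le Cn$. Beyond this value, $M/\bar\gamma\ge T(n)+M/(2\bar\gamma)$. Part 1) follows.
\end{proof}

\subsection{Following a route on schedule}

We begin with a small deviation estimate.

\begin{lemma}\label{small}
Let $Y_1,\dots,Y_p$ be independent centred random variables with $\E Y_i^2\le\ell^2$ and $\E Y_i^4\le15\ell^2\E Y_i^2$. If $V=\sum\E Y_i^2$, then
\[
\PP\Big(\max_k|Y_1+\dots+Y_k|\le80\ell\Big)\ge800^{-1-V/\ell^2}.
\]
\end{lemma}

\begin{proof}
Split the variables into consecutive groups of total variance in $[\ell^2,2\ell^2]$, and one last group of variance less than $\ell^2$. By Kolmogorov's inequality, the partial sums within a group leave $[-40\ell,40\ell]$ with probability at most $1/800$.

The sum $S$ of a group other than the last satisfies $\E S^4\le42\ell^4$. By H\"older's inequality, $\E|S|\ge\ell/7$, so $\E S^+=\E S^-\ge\ell/14$. By the Cauchy--Schwarz inequality, each sign of $S$ has probability at least $1/392$. Hence, with probability at least $1/800$, the partial sums within the group stay in $[-40\ell,40\ell]$ and $S$ has a prescribed sign. Each time, prescribe the sign opposite to that of the sum of the preceding groups.
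\end{proof}

The next proposition is the main estimate. The exponents $\gamma_k$ may be extremely close to $\Lambda(J_k)$, in which case the passage times are not concentrated. We keep the exponents at distance $1/\ell$ from the spectrum. The Lagrange multipliers of this constraint are then realized as waiting times.

\begin{prop}\label{tube}
Let $n$ be large, let $\pi$ be a route from $n$ with $M\le Kn$ steps, and let $\ell\ge\sqrt n$ be an integer. Put $B=\lceil M/\ell\rceil$, $k_b=\min\{b\ell,M\}$ and $w=83\ell$. Then there are $A\ge0$ and times
\[
0=s_0<s_1<\dots<s_B\le\Theta(\pi)-A/\lambda_0,\qquad s_b-s_{b-1}\ge m_*(k_b-k_{b-1}),
\]
such that, for every $1\le j\le B$,
\begin{equation}\label{tubeest}
\E_n\big[Z_{\tau_{k_j}};\ F_{k_j},\ |\tau_{k_b}-s_b|\le w\text{ for all }b\le j\big]\ge e^{-A-C\ell}.
\end{equation}
\end{prop}

\begin{proof}
Block $b$ consists of the steps $k_{b-1}\le k<k_b$. Let $\mu_{(b)}$ and $\zeta_{(b)}$ be the sums of $\mu_k$ and $\zeta_k$ over this block, and let $G_{(b)}$ be the convolution of its measures $G_k$. Note that $B\le C\ell$ and $\Theta(\pi)\le C\ell^2$. We proceed in four steps.

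\emph{Step 1: Marked blocks.} Put $\Lambda_0=0$ and $\Lambda_b=\max\{0,\max_{k<k_b}\Lambda(J_k)\}$. Then $\zeta_{(b)}$ vanishes above $\Lambda_b$. Moreover,
\begin{equation}\label{zeta}
\zeta_{(b)}\ge1\quad\text{on }(\Lambda_{b-1},\Lambda_b).
\end{equation}
Indeed, for $\lambda$ in this interval, the first $k$ with $\Lambda(J_k)>\lambda$ belongs to block $b$, and Lemma \ref{mu}(i) applies to it.

We mark the index $0$. Recursively, we mark $b\ge1$ if
\[
\Lambda_b-\Lambda_{b-1}\ge\delta_b:=2^{b'-b}/\ell,
\]
where $b'$ is the last marked index before $b$. If $b$ is not marked, summing a geometric series gives $\Lambda_b\le\Lambda_{b'}+1/\ell$. Also,
\begin{equation}\label{prod}
\prod_{b\ge1\ \text{marked}}\ell\delta_b\ge2^{-B}.
\end{equation}

\emph{Step 2: The schedule.} Maximize $\sum_b\mu_{(b)}(\gamma_b)/\gamma_b$ under the constraints
\[
\lambda_0\le\gamma_1\le\dots\le\gamma_B,\qquad\gamma_b\ge\Lambda_b+2/\ell\quad\text{for marked }b\ge1 .
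\]
For large $n$ we have $\lambda_0\ge2/\ell$, so these constraints imply
\begin{equation}\label{gap}
\gamma_b\ge\Lambda_b+1/\ell\quad\text{for all }b .
\end{equation}
In particular, the maximum is at most $\Theta(\pi)$. By Lemma \ref{mu}(ii) it is attained at a point with $\gamma_B\le\bar\gamma$, which we fix. Put $m_b=\mu'_{(b)}(\gamma_b)\ge m_*(k_b-k_{b-1})$.

In the variables $\theta_b=1/\gamma_b$, with $\theta_0=1/\lambda_0$, the constraints are linear:
\[
\theta_b-\theta_{b+1}\ge0\quad(0\le b<B),\qquad1-\theta_b(\Lambda_b+2/\ell)\ge0\quad(b\ge1\text{ marked}).
\]
Let $A_b\ge0$ and $W_b\ge0$ be the corresponding Karush--Kuhn--Tucker multipliers. Put $A_B=0$, and $W_b=0$ for unmarked $b$. Then $A_b(\theta_b-\theta_{b+1})=0$ for $b<B$, and $W_b>0$ only if $\gamma_b=\Lambda_b+2/\ell$. The stationarity condition reads
\begin{equation}\label{KKT}
\gamma_b(m_b+W_b)-\mu_{(b)}(\gamma_b)=A_b-A_{b-1}.
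\end{equation}
Define $A=A_0$ and $s_j=\sum_{b\le j}(m_b+W_b)$. Multiplying \eqref{KKT} by $\theta_b$ and summing by parts, we get
\[
s_B=\sum_b\frac{\mu_{(b)}(\gamma_b)}{\gamma_b}-\frac A{\lambda_0}\le\Theta(\pi)-\frac A{\lambda_0}.
\]

Consider the probability measures $Q_b(dr)=e^{\mu_{(b)}(\gamma_b)-\gamma_br}G_{(b)}(dr)$. Suppose that $|r_1+\dots+r_b-s_b|\le w$ for all $b\le j$. Since $\gamma_b$ is positive, nondecreasing and at most $\bar\gamma$, summation by parts and \eqref{KKT} give
\[
\sum_{b\le j}\big(\gamma_br_b-\mu_{(b)}(\gamma_b)\big)\ge A_j-A_0-2\bar\gamma w\ge-A-C\ell .
\]
Therefore \eqref{tubeest} will follow from
\begin{equation}\label{Q}
(Q_1\otimes\dots\otimes Q_B)(\mathcal T)\ge e^{-C\ell},
\end{equation}
where $\mathcal T=\{r:|r_1+\dots+r_b-s_b|\le w\text{ for all }b\le B\}$.

\emph{Step 3: Fluctuations.} Put $\nu_b(s)=\int\zeta_{(b)}(\lambda)e^{-(\gamma_b-\lambda)s}d\lambda$. By \eqref{Lap} and Lemma \ref{mu}(i), for $\theta\ge0$,
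\begin{equation}\label{Levy}
\int e^{-\theta r}Q_b(dr)=e^{\mu_{(b)}(\gamma_b)-\mu_{(b)}(\gamma_b+\theta)}=\exp\Big(-\int_0^\infty(1-e^{-\theta s})\nu_b(s)\,ds\Big).
\end{equation}
So $Q_b$ is infinitely divisible, and its $p$-th cumulant is $p!\int\zeta_{(b)}(\lambda)(\gamma_b-\lambda)^{-p-1}d\lambda$. Its mean is $m_b$. By \eqref{gap}, its variance is at most $2\ell m_b$, and its fourth cumulant is at most $12\ell^2$ times its variance.

Let $\xi_b$ be independent with laws $Q_b$. Write each $\xi_b-m_b$ as a sum of independent, identically distributed variables of variance at most $\ell^2$. These variables satisfy the hypotheses of Lemma \ref{small}, with $V\le2\ell s_B\le C\ell^3$. Hence
\begin{equation}\label{xi}
\PP\Big(\Big|\sum_{b\le j}(\xi_b-m_b)\Big|\le80\ell\text{ for all }j\Big)\ge e^{-C\ell}.
\end{equation}

\emph{Step 4: Waiting times.} Define $W'_b$ by requiring that $\sum_{b\le j}W'_b$ be the largest multiple of $2\ell$ not exceeding $\sum_{b\le j}W_b$. If $W'_b>0$, then $W'_b\ge2\ell$ and $W_b>0$. In that case let $U_b$ be uniform on $[W'_b-\ell,W'_b+\ell]$, and otherwise let $U_b=0$. We take the $U_b$ independent of each other and of the $\xi_b$.

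By prescribing the signs of $U_b-W'_b$ one after another, we see that all the partial sums of $U_b-W'_b$ lie in $[-\ell,\ell]$ with probability at least $2^{-B}$. Let $Q'_b$ be the law of $\xi_b+U_b$. Together with \eqref{xi}, this gives
\begin{equation}\label{Qp}
(Q'_1\otimes\dots\otimes Q'_B)(\mathcal T)\ge e^{-C\ell}.
\end{equation}

It remains to compare $Q_b$ and $Q'_b$ when $W'_b>0$. Differentiating \eqref{Levy} in $\theta$ yields the classical identity (see \cite{SvH})
\[
r\,Q_b(dr)=\big(Q_b*(s\nu_b(s)\,ds)\big)(dr).
\]
Here $b$ is marked and $\gamma_b=\Lambda_b+2/\ell$. So \eqref{zeta} gives $\nu_b(s)\ge\delta_be^{-3s/\ell}$, and thus $s\nu_b(s)\ge\ell\delta_be^{-5W'_b/\ell}$ on $[W'_b-\ell,W'_b+\ell]$. It follows that
\[
r\,Q_b(dr)\ge2\ell\cdot\ell\delta_b\,e^{-5W'_b/\ell}\,Q'_b(dr).
\]
On $\mathcal T$ we have $r_b\le m_b+W_b+2w$. On this range of $r$, the inequality $2\ell/r\ge e^{-r/(2\ell)}$ shows that
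\[
Q_b\ge\ell\delta_b\exp\Big(-C-C\,\frac{m_b+W_b+W'_b}\ell\Big)Q'_b .
\]
By \eqref{prod} and the bounds $B\le C\ell$, $s_B\le C\ell^2$, the product of these factors is at least $e^{-C\ell}$. Hence \eqref{Qp} implies \eqref{Q}.
\end{proof}

\subsection{Completion of the proofs of Theorems \ref{main} and \ref{speeds}}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
By Lemma \ref{grow}(ii), $u(t,n)\to1$ for each fixed $n$. So we may assume that $n$ is large. Let $\pi$ be a minimizing route, $N=Kn$ and $\ell=\lceil\sqrt n\rceil+L_N$. The route lies in $[0,N]$. Apply Proposition \ref{tube} and put $t=s_B$. By Lemma \ref{grow}(ii), it is enough to find $t^*$ with
\begin{equation}\label{goal}
1\le t^*\le s_B+C\ell,\qquad u(t^*,n)\ge e^{-A-C\ell},
\end{equation}
because $s_B+A/\lambda_0\le T(n)$.

Call block $b$ \emph{saturated} if
\begin{equation}\label{sat}
u(t',y_k)\ge e^{-\ell}\quad\text{for some }k_{b-1}\le k\le k_b\text{ and some }1\le t'\le t-s_{b-1}+w .
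\end{equation}
Block $B$ is saturated, since $u(1,0)>0$ and $n$ is large. Let $b$ be the first saturated block, with $k$ and $t'$ as in \eqref{sat}. Fix an integer $p\ge167/m_*$, so that $pm_*\ell\ge2w+\ell$.

\emph{Case 1: $b\le p+1$.} Then $|y_k-n|\le(p+1)\ell$. Lemma \ref{grow}(i) with $R=\ell$ gives \eqref{goal} with $t^*=t'+\ell$.

\emph{Case 2: $b>p+1$.} Put $j=b-1-p$. Then $|y_k-y_{k_j}|\le(p+1)\ell$ and
\[
t-s_j-w\ge t-s_{b-1}+pm_*\ell-w\ge t'+\ell .
\]
By Lemma \ref{grow}(i),
\begin{equation}\label{restart}
u(t'',y_{k_j})\ge e^{-C\ell}\qquad\text{for all }t''\ge t-s_j-w .
\end{equation}
Consider the event in \eqref{tubeest}. On it, $t-\tau_{k_j}\ge t-s_j-w\ge1$. Let $\tau_{k_{i-1}}\le r<\tau_{k_i}$ with $i\le j$. Then $X_r$ is a site of the route belonging to some block $i'\le i$, and
\[
1\le t-r\le t-s_{i-1}+w\le t-s_{i'-1}+w .
\]
Since block $i'$ is not saturated, $u(t-r,X_r)<e^{-\ell}$. Now use \eqref{FK} with $\sigma=\min\{t,\tau_{k_j}\}$. By \eqref{g}, \eqref{tubeest} and \eqref{restart},
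\[
u(t,n)\ge\exp(-Cte^{-\alpha\ell})\,e^{-A-C\ell}.
\]
Since $t\le C\ell^2$, this is \eqref{goal} with $t^*=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speeds}]
Suppose first that $u(0,i)=0$ for $i>0$. The errors in Theorem \ref{main} are $o(n)$.

If $\omega>\limsup n/T(n)$, then part 1) applies to all $n\ge\omega t$ once $t$ is large. If $0<\omega<\limsup n/T(n)$, then part 2) applies at $t=n/\omega$ for infinitely many $n$. This identifies $\omega^*$.

If $0<\omega<\liminf n/T(n)$, then part 2) applies to all large $n\le\omega t$, and $u(t,n)\to1$ at the finitely many remaining sites. If $\omega>\liminf n/T(n)$, then part 1) applies at $t=n/\omega$ for infinitely many $n$. This identifies $\omega_*$.

For a general initial datum, move the origin to a point $R>0$ to the right of its support. This changes $T(n)$ only by $o(n)$, because Theorem \ref{main} applies with both origins to the solution starting from $1_{\{0\}}$.
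\end{proof}

\section{Application: almost periodic and random stationary ergodic coefficients}

In this section $\langle\cdot\rangle$ denotes the mean value of a sequence, and $\Gamma=\sup_I\Lambda(I)$ over finite intervals. Formulas of the following type are classical, see \cite{GF,LWZZ}, and a symmetry criterion for \eqref{con} in almost periodic media is given in \cite{LZ2}. Compared with \cite{LZ}, we need neither \eqref{LZcond} nor any relation between $d$ and $d'$.

\begin{thm}\label{erg}
Let $(d_i,d'_i,c_i)$ be almost periodic or stationary ergodic, and suppose $\Gamma>0$. In the second case, all statements hold almost surely. Then {\rm(H)} holds, and $\Phi(\gamma)=\lim n^{-1}\log P_{[1,n]}(\gamma)$ exists for $\gamma>\Gamma$. There are exact spreading speeds $\omega^+$ to the right and $\omega^-$ to the left, given by
\[
\frac1{\omega^+}=\sup_{\gamma>\Gamma}\frac{\Phi(\gamma)-\langle\log d\rangle}\gamma,\qquad
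\frac1{\omega^-}=\sup_{\gamma>\Gamma}\frac{\Phi(\gamma)-\langle\log d'\rangle}\gamma .
\]
In particular, $\omega^+-\omega^-$ has the sign of $\langle\log d\rangle-\langle\log d'\rangle$.
\end{thm}

\begin{proof}
\emph{Step 1: Hypothesis {\rm(H)} and the limit $\Phi$.} Given $\delta>0$, there is $r$ such that the set of $i$ with $\Lambda([i+1,i+r])>\Gamma-\delta$ is relatively dense in the first case, and has a positive density in both directions in the second. Its gaps in $[-N,N]$ are therefore $o(N)$. This gives (H) with $\lambda_0=\Gamma/4$.

For adjacent intervals $I$ and $J$, the symmetric forms of $\cL_{I\cup J}$ and $\cL_I\oplus\cL_J$ differ by a matrix of rank two. So their eigenvalue counting functions differ by at most $2$. All the eigenvalues lie in $[-4D,\Gamma]$, and hence
\begin{equation}\label{add}
|\log P_{I\cup J}(\gamma)-\log P_I(\gamma)-\log P_J(\gamma)|\le C_\gamma,\qquad\gamma>\Gamma .
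\end{equation}
Cutting $[1,n]$ into intervals of length $r$, and averaging over the position of the cuts, we get
\[
\frac1n\log P_{[1,n]}=\frac1n\sum_{i=1}^n\frac1r\log P_{[i+1,i+r]}+O\Big(\frac1r+\frac rn\Big).
\]
Thus $\Phi$ exists, and $[-n,-1]$ gives the same limit. In the random case we argue first for rational $\gamma$ and then use equicontinuity. Let $S$ be the first supremum in the theorem. It is positive and finite, since $\Phi(\gamma)\sim\log\gamma$ as $\gamma\to\infty$.

\emph{Step 2: $\liminf T(n)/n\ge S$.} Fix $\gamma>\Gamma$ and a route with maximum $m$. A walk that follows this route leaves $[1,m]$ at $0$. By Cramer's rule and \eqref{add},
\[
e^{-\sum_k\mu_k(\gamma)}\le d_1\cdots d_n\frac{P_{[n+1,m]}(\gamma)}{P_{[1,m]}(\gamma)}\le e^{C_\gamma}\frac{d_1\cdots d_n}{P_{[1,n]}(\gamma)} .
\]
The constant sequence $\gamma$ is admissible, so the claim follows.

\emph{Step 3: $\limsup T(n)/n\le S$.} Take the monotone route, an admissible sequence $\gamma_k\le\bar\gamma$, and a small $\delta>0$. The steps $k<\delta n$ contribute at most $C\delta n$. For the other steps, $\gamma_k>\Gamma-\delta$ if $n$ is large. Round each of these $\gamma_k$ up to the nearest point of $\{\Gamma+\delta,\Gamma+2\delta,\dots\}$. Since $\mu_k$ is increasing and locally bounded above, this lowers each term by at most $C\delta$.

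The new sequence is constant on at most $C/\delta$ intervals $I$. On each of them the sum of the $\mu_k(\gamma)$ telescopes, and by \eqref{add} it equals $|I|(\Phi(\gamma)-\langle\log d\rangle)+o(n)$. Hence $T(n)\le Sn+C\delta n+o(n)$.

Theorem \ref{speeds} now gives $\omega^+$. Reflection exchanges $d$ and $d'$ and preserves $\Phi$, which gives $\omega^-$. Both suprema can be restricted to a bounded range of $\gamma$, and the last assertion follows.
\end{proof}

\section{Application: sparse favourable sites}

In this section $d_i=d'_i=1$ and $f(i,s)=(2+\beta_i)s(1-s)$ with $\beta_i\ge0$. Thus \eqref{LZcond} holds and $(\cL\phi)_i=\phi_{i+1}+\phi_{i-1}+\beta_i\phi_i$. A \emph{trap of level} $E\in[10,11]$ is a site with $\beta_i=\sqrt{E^2-4}$. At all other sites, $\beta_i=0$.

For $\gamma\ge2$ define $\kappa(\gamma)\ge0$ by $\gamma=2\cosh\kappa(\gamma)$, and put $z=e^{\kappa(\gamma)}$. For $\gamma<2$ set $\kappa(\gamma)=0$. The function $\kappa(\gamma)/\gamma$ attains its maximum $1/v_0$ at a point $\gamma_*\in(3,4)$, and has negative derivative on $(\gamma_*,\infty)$. We shall use three facts.

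(F1) For $m$ sites without traps, $P_I(\gamma)=p_m:=\sinh((m+1)\kappa)/\sinh\kappa$. One has $z\le p_m/p_{m-1}\le z(1+1/m)$. By Remark \ref{comp}(a), every step therefore satisfies $\mu_k(\gamma)\le\kappa(\gamma)+1/|J_k|$. If $J_k$ contains no trap and $\gamma>2$, then $\mu_k(\gamma)\ge\kappa(\gamma)$.

(F2) Let $V$ consist of $2R+1$ sites centred at a trap of level $E$, and contain no other trap. Then $\Lambda(V)>9$. For $\gamma\ge9$, expanding along the middle row gives
\[
P_V(\gamma)=p_R^2\big(\sqrt{\gamma^2-4}-\sqrt{E^2-4}+O(z^{-2R})\big).
\]
Hence $\Lambda(V)=E+O(e^{-R})$ and $P_V(\gamma)\le Cz^{|V|}(|\gamma-E|+e^{-R})$.

(F3) Let $x_j>0$ be traps of levels at most $\gamma-\delta$, where $0<\delta\le1$, and let $p\ge0$. Suppose that $\sum_{j'\ne j}e^{-(\kappa(\gamma)-p)|x_j-x_{j'}|}\le\delta/11$ for all $j$. Then
\[
\phi(x)=\sum_je^{-px_j}z^{-|x-x_j|}
\]
satisfies $e^{-px_j}\le\phi(x_j)\le(1+\delta/11)e^{-px_j}$, and $\cL\phi\le\gamma\phi$ on any set containing no other trap. Indeed, on such a set $(\cL-\gamma)\phi$ vanishes outside the traps. At $x_j$ it equals $\beta_{x_j}\phi(x_j)-\sqrt{\gamma^2-4}\,e^{-px_j}$, and $\sqrt{\gamma^2-4}-\beta_{x_j}\ge\delta$.

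The following example shows that \eqref{old} is not always sharp.

\begin{thm}\label{geo}
Let $r\ge2$ be an integer, and put a trap of level $10$ at each site $x_j=r^j$, $j\ge1$. Let $v_1=10/\kappa(10)>v_0$. Then
\begin{equation}\label{geoT}
T(n)=\min_j\Big(\frac{x_j}{v_1}+\frac{|n-x_j|}{v_0}\Big)+o(n),
\end{equation}
and
\[
\underline\omega=v_0\ <\ \omega_*=v_0\,\frac{(r+1)v_1+(r-1)v_0}{(r+1)v_0+(r-1)v_1}\ <\ \omega^*=v_1 .
\]
\end{thm}

\begin{proof}
The minimum in \eqref{geoT} is attained at one of the two traps surrounding $n$. Call it $x_j$, and let $R=\lfloor\sqrt n\rfloor$. Consider the route that goes monotonically from $n$ to $x_j+R$, and then monotonically to $0$. After it passes $x_j-R$, (F2) forces $\gamma_k\ge10-o(1)$. So (F1) gives the upper bound in \eqref{geoT}.

For the lower bound, let $\gamma=10+\delta$ and $p=\kappa(10)$. Choose $j_1$ such that (F3) applies to the traps $x_j$, $j\ge j_1$. Given a route from $n>x_{j_1}$, let $x_j$ be the first trap it visits. Use the exponent $\gamma_*$ until this visit, then $\gamma$ until the first visit to $x_{j_1}$, and then $\bar\gamma$. By (F1) and Remark \ref{comp}(b), this sequence is admissible and
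\[
\Theta(\pi)\ge\frac{|n-x_j|}{v_0}+\frac1\gamma\log\frac{\phi(x_{j_1})}{\phi(x_j)}\ge\frac{|n-x_j|}{v_0}+\frac{\kappa(10)\,x_j}{10+\delta}-C_\delta .
\]
Letting $\delta\to0$ proves \eqref{geoT}. On $[x_j,x_{j+1}]$, the ratio of $n$ to the minimum in \eqref{geoT} is largest at the endpoints. It is smallest where the terms of indices $j$ and $j+1$ agree. This gives $\omega^*$ and $\omega_*$.

In \cite{LZ}, $\underline\omega=\min_{p>0}\underline H(-p)/p$. Here $\underline H(-p)$ is the supremum of the $\gamma$ for which, on some right half-line, there is $\psi>0$ with $\cL\psi\ge\gamma\psi$, with $i^{-1}\log\psi_i\to-p$, and with bounded ratios of neighbouring values. If $\gamma>2$, the maximum principle gives
\[
\psi(y)\le\psi(x_j)z^{x_j-y}+\psi(x_{j+1})z^{y-x_{j+1}}\qquad\text{on }[x_j,x_{j+1}].
\]
Taking the midpoint and letting $j\to\infty$, we get $\kappa(\gamma)\le p$. So $\underline H(-p)\le2\cosh p$, and $\psi_i=e^{-pi}$ gives equality. Hence $\underline\omega=v_0$.
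\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a large integer $A$. The traps come in groups, indexed by integers $N_1<N_2<\cdots$. For $N=N_m$, put
\[
h=AN,\qquad R=\lfloor\sqrt N\rfloor,\qquad n=n_m=Nh+R .
\]
The $m$-th group consists of traps at $x_i=ih$, of levels $E_i=11-i/N$, for $1\le i\le N$. We take $N_{m+1}\ge n_m^2$. Then the earlier groups lie in $[1,R]$, and the later ones lie beyond $n^2$. Set
\[
S=\sum_{i=1}^N\frac{h\kappa(E_i)}{E_i},\qquad\Sigma=\sum_{i=1}^N\frac1{E_i}\ge\frac N{11}.
\]
In this proof $m$ is large, and the constants $C$ do not depend on $A$.

\emph{Step 1: $T(n)\le S-\Sigma\log h+CN$.} Take the monotone route and an admissible sequence $\gamma_k\le\bar\gamma$. Let $V_i=[x_i-R,x_i+R]$, and let $g_i$ be the exponent of the last step starting in $V_i$. By (F2), $g_i\ge E_i-1/h$.

Raise $\gamma_k$ to $g_i$ for all the steps starting in $V_i$. This lowers the whole sum by at most $CR$, because $(\gamma_k)$ has total variation at most $\bar\gamma$. By Remark \ref{comp}(a), these steps then contribute at most $g_i^{-1}\log P_{V_i}(g_i)$. By (F1), each step between $V_i$ and $V_{i-1}$, or between $V_1$ and $0$ when $i=1$, contributes at most $\kappa(g_i)/g_i+C/|J_k|$. By (F2), the whole sum is therefore at most
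\[
\sum_{i=1}^N\frac{h\kappa(g_i)+\log(|g_i-E_i|+1/h)}{g_i}+CN .
\]
Write $g_i=E_i+x/h$ with $x\ge-1$. The derivative of $\kappa(\gamma)/\gamma$ is at most $-\eta<0$ on $[9,\bar\gamma]$. So the $i$-th term is at most
\[
\frac{h\kappa(E_i)-\log h}{E_i}+C-\eta x+\log(1+|x|)+|x|\frac{\log h}h\le\frac{h\kappa(E_i)-\log h}{E_i}+C .
\]

\emph{Step 2: An upper bound for $u$.} For $t\le Cn$, deleting the later groups changes $u(t,n)$ by at most
\[
e^{Ct}\,\PP_n(X\text{ reaches }n^2\text{ by time }t)=o(1).
\]
So we delete them. Put $x_0=R$, $E_0=11$ and, from now on, $g_i=E_i+1/h$. Extend $u$ by $0$ to $t<0$. We construct numbers $\theta_i$, starting with $\theta_0=0$, such that
\begin{equation}\label{ind}
u(t,x_i)\le\min\{1,e^{g_i(t-\theta_i)}\}\qquad\text{for all }t\in\R .
\end{equation}
Let $I=(x_{i-1},\infty)$ and $H_i(s)=e^{s\cL_I}(x_i,x_{i-1}+1)$. By \eqref{FK},
\[
u(t,x_i)\le\int_0^\infty H_i(s)\,u(t-s,x_{i-1})\,ds .
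\]
By (F3) with $p=0$ and $\delta=1/h$, the symmetric operator $\cL_I$ has no spectrum above $g_i$. Hence $e^{s\cL_I}(x_i,x_i)\le e^{g_is}$.

By symmetry, we may compute $H_i$ with the walk started at $x_{i-1}+1$, and decompose at its first visit to $x_i$. Before that visit it stays in an interval without traps. The Laplace transform at $g_i$ of this first passage is $1/p_{x_i-x_{i-1}-1}$. Therefore
\[
H_i(s)\le Ce^{g_is-\kappa(g_i)(x_i-x_{i-1})}.
\]
Since $g_{i-1}-g_i=1/N$, we have
\[
\int_\R e^{g_is}\min\{1,e^{g_{i-1}(t-s-\theta_{i-1})}\}\,ds=\Big(N+\frac1{g_i}\Big)e^{g_i(t-\theta_{i-1})}.
\]
So \eqref{ind} passes from $i-1$ to $i$, with
\[
\theta_i=\theta_{i-1}+\frac{\kappa(g_i)(x_i-x_{i-1})-\log N-C}{g_i}.
\]
Summing, we get $\theta_N\ge S-\Sigma\log N-CN$. There is no trap to the right of $x_N$, so $e^{g_N(t-\theta_N)}$ is a supersolution there. Hence $u(t,n)\le e^{g_N(t-\theta_N)}$.

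\emph{Step 3: Conclusion.} By Steps 1 and 2, $\theta_N-T(n)\ge\Sigma\log A-CN\ge2N$ if $A$ is large enough. Since $N\ge\sqrt{n/(2A)}$, the theorem holds with $\delta=(2A)^{-1/2}$.
\end{proof}

\section{Application: the reaction-diffusion equation}

We now consider \eqref{con} in the setting of \cite{BN}. The functions $a$, $q$ and $f(\cdot,s)$ are bounded and uniformly continuous, $\inf a>0$, and $f$ satisfies the hypotheses of Section~2 with $x$ in place of $i$. Put $c(x)=f'_s(x,0)$ and $\cL=a\partial_{xx}+q\partial_x+c$. We choose the unit of length so small that $\cL$ has a negative principal Dirichlet eigenvalue on every interval of length $1$.

For a finite interval $J\subset\Z$, let $\widehat J=(\min J-1,\max J+1)\subset\R$, and let $\Lambda(J)$ be the principal Dirichlet eigenvalue of $\cL$ on $\widehat J$. This gives a meaning to (H). Routes and the sets $J_k$ are as in Definition \ref{def}. Let $\psi_\gamma$ solve $\cL\psi=\gamma\psi$, with $\psi=0$ and $\psi'=1$ at the endpoint of $\widehat J_k$ other than $y_{k+1}$. Set
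\[
\mu_k(\gamma)=\log\frac{\psi_\gamma(y_{k+1})}{\psi_\gamma(y_k)},\qquad\gamma>\Lambda(J_k),
\]
and define $\Theta$ and $T$ as before.

\begin{thm}\label{cont}
Under {\rm(H)}, Theorems \ref{main} and \ref{speeds} hold for \eqref{con}. The bounds of Theorem \ref{main} hold for $u(t,x)$ with $n\le x<n+1$. Moreover, the condition
\[
\liminf_{|x|\to\infty}\big(4a(x)c(x)-q(x)^2\big)>0
\]
of \cite{BN} implies {\rm(H)} with $L_N$ bounded.
\end{thm}

\begin{proof}
Let $X$ be the diffusion with generator $a\partial_{xx}+q\partial_x$, and replace the exit times from $J_k$ by those from $\widehat J_k$. Then \eqref{FK} holds, and $G_k$ has Laplace transform $e^{-\mu_k}$. Apart from these formulas, the proofs of Proposition \ref{p2} and of Theorems \ref{main} and \ref{speeds} use the lattice structure only at the points treated in the first three steps below.

\emph{Step 1: Lemma \ref{mu}.} For fixed $y$ other than the initial point, $\gamma\mapsto\psi_\gamma(y)$ is entire of order $1/2$. Its zeros are simple, and they are the Dirichlet eigenvalues $\lambda_j$ between the initial point and $y$. By Hadamard's theorem, its logarithmic derivative is $\sum_j(\gamma-\lambda_j)^{-1}$.

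So (i) holds with $\zeta_k$ equal to the difference of the counting functions of two nested intervals. It is nonnegative by domain monotonicity. The larger interval is $\widehat J_k$. The smaller one is either $\widehat J_{k-1}$ or an interval of length $1$, whose eigenvalues are negative. This gives the required lower bound on $\zeta_k$.

For (ii) we only need \eqref{inf}. If $\gamma\ge\sup(ap^2+|q|p+c)$ with $p>0$, comparison with $e^{\pm px}$ gives $\mu_k(\gamma)\ge p$. If $\bar c<\gamma\le\inf(ap^2-|q|p)$, comparison with the subsolution $e^{\pm p(x-y_k)}-e^{-p}$ on $(y_k-1,y_k+1)$ gives $\mu_k(\gamma)\le p+\log2$. Thus $\mu_k(\gamma)$ is of order $\sqrt\gamma$, uniformly.

\emph{Step 2: Lemmas \ref{Har} and \ref{grow}.} The function $u$ solves a linear equation with bounded coefficients. For each $\rho>0$, the Krylov--Safonov Harnack inequality \cite{KS} gives $u(t,x)\le C_\rho u(t+s,y)$ whenever $t\ge1$, $1\le s\le2$ and $|x-y|\le\rho$. Iterating it proves Lemma \ref{Har} for real $i$ and $j$. The proof of Lemma \ref{grow} then applies to real points, with $\widehat I$ in place of $I$. For Markov's inequality we use $\E\sup_{r\le s}|X_r-X_0|\le C(1+s)$.

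\emph{Step 3: Section 4.} Apply Lemma \ref{spiral} to the sequence of integers visited by $X$, recording a visit only when the integer differs from the previous one. Proposition \ref{tube} is unchanged. In \eqref{sat}, replace $y_k$ by an arbitrary point within distance $1$ of $y_k$. A path that follows the route stays within distance $1$ of the route sites it has already reached, so Cases 1 and 2 go through. This proves Theorem \ref{main} at integer points.

Now let $n\le x<n+1$. For $t\ge1$ we have $u(t,x)\le Cu(t+1,n)$, while $\sup_{t\le1}u(t,x)\to0$ as $x\to\infty$. This gives part 1). By Lemma \ref{Har}, \eqref{goal} also holds at $(t^*+1,x)$, which gives part 2). Theorem \ref{speeds} follows as before.

\emph{Step 4: The condition of \cite{BN}.} It provides $\delta>0$ such that $ap^2+qp+c\ge\delta(1+p^2)$ for all $p\in\R$ and all large $|x|$. Let $\varphi(x)=\cos(\beta(x-x_0))^{1/\beta}$ on $|x-x_0|<\pi/(2\beta)$. With $p=\varphi'/\varphi$ we have $\varphi''/\varphi=p^2-\beta(1+p^2)$. Hence $\cL\varphi\ge\frac\delta2\varphi$ if $\beta$ is small and $|x_0|$ is large. Every sufficiently long interval contains the support of such a function, so its principal eigenvalue is at least $\delta/2$.
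\end{proof}

\end{document}
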